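\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbb A}\newcommand{\bB}{\mathbb B}\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}\newcommand{\bV}{\mathbb V}
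\newcommand{\bZ}{\mathbb Z}
\newcommand{\sM}{\mathsf M}\newcommand{\sK}{\mathsf K}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Filt}{Filt}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pol}{pol}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\HM}{HM}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Ampleness in infinite dimensional GIT via finite projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner, Fernandez Herrero and Jones define semistability for $d$-dimensional pure sheaves with extra structure by means of a sequence of determinant line bundles $L_n$. They leave open whether these polarize the moduli space. We show that $L_n^\vee$ becomes ample after twisting by the power $\binom{n}{d+1}+O(n^{d-1})$ of the Chow line bundle, and that this exponent is optimal. The result holds over any Noetherian base, has a version for every stability parameter, and applies whenever the extra structure is detected generically by tensor fields. For all such moduli problems we construct a weak $\Theta$-stratification and a quasi-projective moduli space, with no boundedness hypothesis. For pairs we obtain a true $\Theta$-stratification in every characteristic.
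\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many moduli problems on a projective family $\pi:X\to S$ classify a pure sheaf $F$ together with a section, a connection, a multiplication or a multilinear form. Such a stack $\cM$ maps to the stack $\Coh^d(X)_P$ of pure sheaves of dimension $d$ and Hilbert polynomial $P(n)=\rk\cdot\, n^d/d!+\cdots$. It therefore carries the line bundles
\[
M_n=\det R\pi_*F(n)=\bigotimes_{i=0}^{d+1}b_i^{\binom ni},\qquad
L_n^{(\delta)}=M_n\otimes b_d^{-(P(n)+\delta(n))/\rk},
\]
where $\delta\in\bQ[n,n^{-1}]$ is a stability parameter. The top coefficient $b_{d+1}$ is the Chow line bundle of the support of $F$. The weights of the $L_n^{(\delta)}$ define a numerical invariant $\nu^{(\delta)}$ on $\cM$.

Halpern-Leistner, Fernandez Herrero and Jones \cite{HHJ} study this invariant by a method that they call infinite dimensional GIT. Their main theorem concerns the stack $\Pair^d_\cA(X)_P$ of pairs $\cA\to F$, with $\cA$ a fixed coherent sheaf. It says that $\nu^{(\delta)}$ defines a weak $\Theta$-stratification, and that in characteristic $0$ the semistable locus has a proper good moduli space. Three questions remain.
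\begin{enumerate}[(Q1)]
\item Do the line bundles that define semistability polarize the moduli space? This is raised in \cite[\S1.2]{HHJ}, where it is noted that no general result is known.
\item For other moduli problems the method needs two boundedness conditions as input. Do they hold automatically?
\item What happens in positive and mixed characteristic?
\end{enumerate}

We answer these questions for the stacks $\cM$ that we call \emph{tensorial} (Definition \ref{defn:tensorial}). The condition says that the extra structure extends over a discrete valuation ring once finitely many tensor fields are regular at the generic point of the special fiber. It holds for pairs, for modules over a ring of differential operators $\Lambda$, for operations $\cA\otimes F^{\otimes s}\to F$, for forms $\cA\otimes F^{\otimes s}\to\cB$ with $\cB$ a flat family of pure sheaves of dimension $d$, and for any finite combination of these subject to closed conditions (Proposition \ref{prop:examples}).

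\begin{thm}[= Theorems \ref{thm:strat}, \ref{thm:ample}]\label{thm:A}
Let $X$ be projective over a Noetherian scheme $S$, let $\cO(1)$ be relatively ample, let $d\ge1$, and let $\cM\to\Coh^d(X)_P$ be tensorial. There is a constant $C$ such that the following hold for every $\delta\in\bQ[n,n^{-1}]$.
\begin{enumerate}[(1)]
\item The invariant $\nu^{(\delta)}$ defines a weak $\Theta$-stratification of $\cM$, and the semistable locus $\cM^{\sst}$ is quasi-compact.
\item $\cM^{\sst}$ has an adequate moduli space $\sM$, which is a quasi-projective $S$-scheme. For all $n\gg0$ and all rational numbers
\begin{equation}\label{eq:threshold}
a\ \ge\ \binom{n}{d+1}+C\big(n^{d-1}+|\delta(n)|\big),
\end{equation}
the rational line bundle $(L_n^{(\delta)})^\vee\otimes b_{d+1}^{\,a}$ descends to $\sM$ and is $S$-ample.
\item If $\cM\to S$ satisfies the existence part of the valuative criterion for complete discrete valuation rings, then $\sM$ is projective over $S$.
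\end{enumerate}
\end{thm}

If the fibers of $X$ have dimension $d$, then no twist is needed and $(L_n^{(\delta)})^\vee$ itself is ample (Corollary \ref{cor:notwist}). In general the bound \eqref{eq:threshold} is optimal up to the value of $C$: for pairs on $\bP^{d+1}$, ampleness can force
\[
a\ge\binom n{d+1}+\frac12\binom{n-1}{d-1}+\frac12\delta(n)
\]
(Example \ref{ex:quadrics}). Some hypothesis on $\cM$ is also needed. Ampleness can fail for a bounded stack that is affine over $\Coh^d(X)_P$ and on which $\nu^{(\delta)}$ is strictly monotone (Example \ref{ex:jacobian}). We do not determine the best $C$, and we do not make the bound on $n$ explicit.

The word ``weak'' cannot be removed from Theorem \ref{thm:A} (Example \ref{ex:weak}). It can be removed for the two moduli problems of \cite{HHJ}.

\begin{thm}[= Theorem \ref{thm:pairs}]\label{thm:B}
In every characteristic and for every $\delta$, the invariant $\nu^{(\delta)}$ defines a $\Theta$-stratification of $\Pair^d_\cA(X)_P$ and of $\Lambda\Coh^d(X)_P$. Both moduli spaces are polarized as in Theorem \ref{thm:A}, and the moduli space of pairs is projective over $S$.
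\end{thm}

\subsection{Finite projections}

Suppose that sections $h_0,\dots,h_d$ of a very ample line bundle have no common zero on the support of $F$. Then $F$ pushes forward to a torsion-free sheaf $G$ on $\bP^d$. This device is used in \cite[\S4.3]{HHJ} to prove monotonicity. We use it to treat the $\cO_X$-module structure and the extra structure in the same way, as tensor fields on the jets of $G$. The filtrations of $G$ that respect these fields are cut out by finitely many systems of linear inequalities. Both boundedness conditions come from this.

Next we apply Gieseker's construction to $G$. We add the tensor fields to the Gieseker point as affine coordinates, with a weight $\epsilon$ of order $n^{d-1}$ that is subtracted from the weight of the determinant. The linearization is then exactly $(L_n^{(\delta)})^\vee$. This gives enough sections on the locus where the projection is defined.

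That locus is the complement of a divisor of $b_{d+1}$, and it remains to bound the poles of the sections along it. The determinant line bundles of $F$ and of a flat limit of $G$ differ by a divisor that is polynomial in $n$. Its leading term is $\binom n{d+1}$ times the Chow divisor, and the term of degree $d$ cancels in $L_n^{(0)}$. This explains \eqref{eq:threshold}.

\subsection{Comparison with earlier work}

For many of our examples, the existence of a quasi-projective moduli space is known by GIT. See \cite{Gie,Mar,Sim} for sheaves, \cite{Sim,La3} for $\Lambda$-modules, \cite{Wan,Lin} for pairs on smooth projective varieties, and \cite{GS,Sch,GLSS,La2} for decorated sheaves. Projectivity for the related moduli of equidimensional branchvarieties is proved in \cite{HHJR}. The main new point in Theorem \ref{thm:A}(2) is the polarization. For torsion-free sheaves with fixed determinant on a smooth variety, $(L_n^{(0)})^\vee$ is the polarization of Gieseker and Maruyama. For pure sheaves, the constructions in \cite{Sim,AK} give $M_{n_1}^{P(n)}\otimes M_n^{-P(n_1)}$ with $n_1\gg n\gg0$. When $b_{d+1}$ is trivial, the ray of $(L_n^{(0)})^\vee$ is the limit of these rays as $n_1\to\infty$, which shows only that it is nef.

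Several of our tools are borrowed. Gieseker spaces enlarged by a tensor, the reduction to finitely many weight vectors, and boundedness uniform in $\delta$ come from the theory of decorated sheaves \cite{GS,Sch,GLSS}. The construction of the quotient by a saturation argument follows \cite{Sim}. Monotonicity rests on the affine Grassmannians of \cite{HHJ}, which were also applied to principal $\rho$-sheaves in \cite{GHZ}. Lemma \ref{lem:kempf} combines Kempf's uniqueness argument \cite{Kem} with the ultraproduct method of \cite{vdDS}. The infinitesimal argument for Theorem \ref{thm:B} is modeled on \cite[\S2.1]{HL}. For $\Lambda$-modules, the classical Harder--Narasimhan strata were given a scheme structure in \cite{GN}.

\section{Preliminaries}

\subsection{Notation}

Throughout, $S$ is Noetherian, $\pi:X\to S$ is projective, $\cO(1)$ is $S$-ample and $d\ge1$. We write $F$ for the universal sheaf on any stack over $\Coh^d(X)_P$. From now on we write rational line bundles additively. Let $\Delta$ be the forward difference operator in $n$. Then $b_i=\Delta^iM_0$, and by \cite[Thm.~4]{KM}
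\begin{equation}\label{eq:KM}
M_n=\sum_{i=0}^{d+1}\binom ni b_i,\qquad L_n^{(\delta)}=M_n-\frac{P(n)+\delta(n)}{\rk}\,b_d .
\end{equation}
We allow $\delta$ to be any rational function in $\bQ(n)$. Rational functions are ordered by their values for $n\gg0$, and $\deg\delta$ is the order of growth.

\subsection{The numerical invariant}

Let $\cM\to\Coh^d(X)_P$ be affine and of finite type, and let $\Theta=[\bA^1/\bG_m]$. A filtration of a point $x\in\cM(k)$ is a map $f:\Theta_k\to\cM$ with $f(1)\cong x$. It induces a decreasing filtration $(F^{\ge i})_{i\in\bZ}$ of $F$ whose nonzero graded pieces $\gr_i$ are pure of dimension $d$. By \cite[Def.~6.3]{HHJ}, the weight $\ell(f)$ of $L_n^{(\delta)}$ and the numerical invariant are
\begin{equation}\label{eq:weight}
\ell(f)=\sum_i i\Big(P_{\gr_i}-\frac{\rk(\gr_i)}{\rk}(P+\delta)\Big),\qquad
\nu^{(\delta)}(f)=\frac{\ell(f)}{\sqrt{\sum_i i^2\rk(\gr_i)}} .
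\end{equation}
A geometric point is semistable if $\ell(f)\le0$ for all of its filtrations.

When $\nu^{(\delta)}$ defines a weak $\Theta$-stratification \cite[\S2.5]{HHJ}, we have the following. Each unstable geometric point $x$ has a filtration that maximizes $\nu^{(\delta)}$, unique up to scaling and called its HN filtration. Denote the maximum by $\nu_{\max}(x)$, and put $\nu_{\max}=0$ on the semistable locus $\cM^{\sst}$. The loci $\cM_{\le \gamma}=\{\nu_{\max}\le\gamma\}$ are open. The suitably scaled HN filtrations of value $\gamma$ form an open and closed substack $\mathfrak S_\gamma\subset\Filt(\cM_{\le\gamma})$, and $\ev_1:\mathfrak S_\gamma\to\cM_{\le\gamma}$ is finite and radicial. The stratification is a $\Theta$-stratification if these maps are closed immersions.

We use two conditions from \cite[Defs.~2.28, 2.29]{HHJ}.
\begin{itemize}
\item \emph{HN boundedness.} For every quasi-compact open $\cU\subset\cM$ there is a quasi-compact open $\cU'\subset\cM$ with the following property. If a geometric point of $\cU$ has a filtration $f$ with $\nu^{(\delta)}(f)>0$, then it has a filtration $f'$ with $\nu^{(\delta)}(f')\ge\nu^{(\delta)}(f)$ and $f'(0)\in\cU'$.
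\item \emph{Strict $\Theta$-monotonicity.} Let $R$ be a complete discrete valuation ring, let $Y=\Spec R[t]$, and let $0\in Y$ be the closed fixed point. After a finite extension of $R$, every $\bG_m$-equivariant map $Y\setminus0\to\cM$ extends to an integral $\bG_m$-scheme $\Sigma$ that is proper over $Y$ and isomorphic to it over $Y\setminus 0$. Moreover, on each $\bP^1$ with nontrivial action that maps finitely and equivariantly to the fiber $\Sigma_0$, the invariant is strictly larger at $\infty$ than at the attracting point $0$.
\end{itemize}

\begin{thm}[{\cite[Thm.~B]{HL}, \cite[Thm.~2.27]{HHJ}}]\label{thm:HL}
If $\nu^{(\delta)}$ is strictly $\Theta$-monotone and HN bounded, then it defines a weak $\Theta$-stratification of $\cM$.
\end{thm}

The cited theorem is stated for polynomial invariants. It applies here after multiplying the $L_n^{(\delta)}$ by a positive polynomial that clears the denominator of $\delta$.

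\begin{prop}[{\cite[Lemma~4.8 and proof of Thm.~4.9]{HHJ}}]\label{prop:HHJ}
Let $G$ be an equivariant flat family of torsion-free sheaves on $\bP^d$ parameterized by $Y\setminus0$. Then $G$ extends to an equivariant family $\widetilde G$ on a scheme $\Sigma$ as above, on which $\nu^{(0)}$ satisfies the required inequalities. Furthermore, there are an equivariant vector bundle $\cE$ and an invariant relative Cartier divisor $D$ on $\bP^d_Y$ such that $\widetilde G\cong\cE_\Sigma$ equivariantly away from $D_\Sigma$.
\end{prop}

\subsection{Quotients and bounded families}

We will use the following facts.

\begin{enumerate}[(F1)]
\item An adequate moduli space $\cU\to\sM$ is surjective, universally closed and universal for maps to schemes, and it pushes $\cO_\cU$ forward to $\cO_\sM$. Two geometric points have the same image if and only if their closures meet. The notion is stable under flat base change and descends along fppf covers. In characteristic $0$ it agrees with that of a good moduli space. If $\GL_N$ acts on an algebra $A$ of finite type over a Noetherian ring, then $[\Spec A/\GL_N]\to\Spec A^{\GL_N}$ is an adequate moduli space, and $A^{\GL_N}$ is of finite type \cite{Alp}.
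\item For a linearized action of $\GL_N$ on a projective $\bZ$-scheme, a geometric point satisfies the Hilbert--Mumford inequalities if and only if some invariant section of positive degree, defined over $\bZ$, is nonzero there \cite{Ses}. If an orbit closure in an affine $\GL_N$-scheme of finite type over an algebraically closed field meets a closed invariant subset, then some one-parameter subgroup has its limit in that subset \cite[Thm.~1.4]{Kem}.
\item As $G$ ranges over a bounded family of torsion-free sheaves on the geometric fibers of $\bP^d_\bZ$, the degrees of subsheaves of $G$ are bounded above. The saturated subsheaves of degree at least a given constant form a bounded family, and so do the graded sheaves of filtrations by them \cite[Lemma~1.7.9]{HuL}.
\item The torsion-free sheaves on the geometric fibers of $\bP^d_\bZ$ with fixed Hilbert polynomial and bounded $\mu_{\max}$ form a bounded family \cite[Thm.~4.4]{La1}.
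\item On $\bP^d$, in any characteristic, $\mu_{\min}$ is additive on tensor products modulo torsion. Indeed, semistable sheaves on $\bP^d$ are strongly semistable \cite[Thm.~2.1]{MR}, and strong semistability is preserved by tensor products \cite{RR}, \cite[Thm.~6.1]{La1}.
\end{enumerate}

\section{Finite projections and tensorial moduli problems}

\subsection{Projections and Chow forms}\label{ss:proj}

Let $T$ be an affine scheme smooth over $S$, and suppose that $\cO(m)$ is very ample on $X_T$. A tuple $h=(h_0,\dots,h_d)$ of sections of $\cO(m)$ defines an affine morphism $p_h:X_T\setminus V(h)\to\bP^d_T$. For a stack $\cM$ over $\Coh^d(X)_P$, let $\cM_h\subset\cM_T$ be the open substack where the support of $F$ misses $V(h)$. For $0\le j<m$ we put
\[
G=p_{h*}(F(j)).
\]
This sheaf has rank $r=m^d\rk$ and Hilbert polynomial $P'(n')=P(mn'+j)$. Let $\cC=\Coh^d(\bP^d_T)_{P'}$. The algebra $\cO_h=p_{h*}\cO$ is of finite type, so it is generated by the image of a map $\cO(-\rho)^{\oplus N}\to\cO_h$.

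\begin{lemma}\label{lem:proj}
The assignment $F\mapsto G$ is an affine morphism of finite type $(\Coh^d(X)_P)_h\to\cC$. The lifts of a family $G$ are its $\cO_h$-module structures.
\end{lemma}

\begin{proof}
The support of $F$ is proper and affine over $\bP^d$, hence finite. Conversely, an $\cO_h$-module structure on $G$ defines a coherent sheaf on $X\setminus V(h)$ whose support is finite over $\bP^d$, hence closed in $X$. Finite pushforward preserves and reflects flatness and purity \cite[Lemma~4.10]{HHJ}. A module structure consists of $N$ maps $G\to G(\rho)$ that satisfy the relations of $\cO_h$. By \cite[Lemma~2.16]{HHJ}, such tuples are represented by an affine morphism of finite type, and each relation is a closed condition.
\end{proof}

Passing to the associated graded sheaf does not change the support. So every filtration of a point of $\cM_h$ lies in $\cM_h$. Put $\delta'(n')=\delta(mn'+j)$. By \eqref{eq:weight}, the substitution $n=mn'+j$ turns $\nu^{(\delta)}$ into a positive constant multiple of the invariant $\nu^{(\delta')}$ pulled back from $\cC$.

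Let $K(h)$ be the Koszul complex of $h$. If $m=1$, then
\[
\Delta^{d+1}M_n=\det R\pi_*\big(F(n+d+1)\otimes K(h)\big).
\]
The complex is acyclic where the support of $F$ misses $V(h)$, and this trivializes the line bundle there. The next lemma is a form of the construction of the Chow divisor in \cite{KM}.

\begin{lemma}\label{lem:chow}
Suppose that $m=1$. This trivialization extends to a section $\zeta_{h,n}$ of $\Delta^{d+1}M_n$ on $\Coh^d(X_T)_P$. The zero scheme of $\zeta_{h,n}$ does not depend on $n$, and its complement is $(\Coh^d(X)_P)_h$.
\end{lemma}

\begin{proof}
Embed $X_T$ in a projective space so that the $h_i$ are linear forms. Let $\bB$ be the affine space of all $(d+1)$-tuples of linear forms. It suffices to treat the universal tuple over $\Coh^d(X_T)_P\times\bB$.

Let $\cU$ be the open locus where $V(h_1,\dots,h_d)$ meets the support in finitely many points, at all of which the fiber of $F$ is Cohen--Macaulay. The complement of $\cU$ has codimension at least $2$ in each fiber over $\Coh^d(X_T)_P$. Indeed, a pure sheaf is Cohen--Macaulay outside a set of dimension at most $d-2$. Also, for each component $Z$ of the support, the variety of pairs $(z,h)\in Z\times\bB$ with $h_1(z)=\dots=h_d(z)=0$ is irreducible and generically finite over $\bB$. So its fibers are finite in codimension $1$.

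Over $\cU$ the sheaf $Q=F/(h_1,\dots,h_d)F$ is flat with finite support, and the complex is represented by the map of vector bundles $h_0:\pi_*Q(n+d)\to\pi_*Q(n+d+1)$. Its determinant extends the trivialization, and vanishes exactly where $V(h)$ meets the support. Locally on $\cU$ the bundle $\cO(1)$ is trivial on the support of $Q$, so the determinants for different $n$ define the same Cartier divisor. The sections, and the isomorphisms of line bundles that match them, extend over the complement of $\cU$ by its codimension. Finally, in each fiber the locus where $V(h)$ meets the support has pure codimension $1$, so it is the closure of its intersection with $\cU$.
\end{proof}

We write $\zeta_h=\zeta_{h,0}$. It is a section of $b_{d+1}$.

\subsection{Tensor fields}

Let $y_0,\dots,y_d$ be coordinates on $\bP^d$, and let $\bA^d=\{y_0=1\}$. We denote by $J^qG$ the sheaf of relative principal parts of order $q$. Over $\bA^d$ it is $\cO[z_1,\dots,z_d]/(z)^{q+1}\otimes G$, with the tensor product taken along $g(y)\mapsto g(y+z)$. The functor $J^q$ is exact and commutes with base change. Linear maps out of $J^qG$ are the differential operators of order at most $q$ on $G$.

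Any flat family $G$ on $\bP^d$ has a determinant. The Koszul resolution of the origin of $\bA^d$ gives a functorial isomorphism
\begin{equation}\label{eq:det}
\det G\cong\cO(\deg G)\boxtimes b_d(G).
\end{equation}
If the fibers are torsion-free, then $G$ is locally free in codimension $1$ on each fiber, so there is a natural map $\det:G^{\otimes r}\to\det G$.

\begin{defn}
A \emph{tensor field} on a stack $\mathcal N$ over $\cC$ is a homomorphism
\[
\varphi:(J^qG)^{\otimes s}\longrightarrow(\det G)^{\otimes c}(\rho)
\]
on $\bP^d\times\mathcal N$, for some integers $q,s,c,\rho\ge0$.
\end{defn}

\begin{defn}\label{defn:tensorial}
Let $\cM\to\Coh^d(X)_P$ be affine and of finite type. We call it \emph{tensorial} if there are a smooth surjection $T\to S$ and an integer $m$ as in \S\ref{ss:proj}, and finitely many tuples $h$, with the following properties. The $\cM_h$ cover $\cM_T$. For each $h$ and each $0\le j<m$, there is a finite set $\cT$ of tensor fields on $\cM_h$ that satisfies:
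\begin{enumerate}
\item[(E)] Let $R$ be a discrete valuation ring over $T$ with fraction field $K$. Let $G\in\cC(R)$, and let $x\in\cM_h(K)$ be a lift of $G_K$. If $\varphi(x)$ is regular at the generic point $\eta$ of the special fiber of $\bP^d_R$ for all $\varphi\in\cT$, then $x$ extends to a lift of $G$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:examples}
Let $\cA$ be a coherent sheaf on $X$, let $\cB$ be an $S$-flat coherent sheaf whose fibers are pure of dimension $d$, and let $s\ge0$. Consider the stacks over $\Coh^d(X)_P$ that classify
\begin{enumerate}[(a)]
\item a map $\cA\otimes F^{\otimes s}\to F$;
\item a map $\cA\otimes F^{\otimes s}\to\cB$;
\item a $\Lambda$-module structure on $F$, with $\Lambda$ as in \cite[Def.~2.17]{HHJ}.
\end{enumerate}
Any stack that is finite over a finite, possibly empty, fiber product of such stacks is tensorial.
\end{prop}

\begin{proof}
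These stacks are affine and of finite type over $\Coh^d(X)_P$ by \cite[Lemma~2.16, Prop.~2.23]{HHJ}. We may assume that $S$ is affine and that $\cO(m)$ embeds $X$ in a projective space. Let $\bB$ be as in the proof of Lemma \ref{lem:chow}. For a given $F$, the tuples $h$ such that $V(h)$ meets the support are the zeros of its Chow form, a nonzero polynomial on $\bB$ of degree at most $(d+1)r$. Let $N$ be the number of monomials of at most this degree. Consider the $N$-tuples of points of $\bB$ that impose independent conditions on such polynomials, and whose centers $V(h)$ miss the supports of the sheaves $\cB$ involved. They form an open subscheme of $\bB^N$ that surjects onto $S$. We take $T$ to be the disjoint union of a finite affine cover of it, with the $N$ tautological tuples $h$.

A map $u:(J^qG)^{\otimes s}\to G(\rho)$ gives the tensor field
\[
\xi\otimes g_2\otimes\dots\otimes g_r\longmapsto u(\xi)\wedge \bar g_2\wedge\dots\wedge \bar g_r,
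\]
where the bar denotes the projection $J^qG\to G$. In the situation of (E), suppose that this field is regular at $\eta$. Then $u$ is regular at $\eta$, because $G$ is free there. Since the special fiber of $G$ is torsion-free, a local section of $G_K$ that is regular at $\eta$ lies in $G$. Hence $u$ extends over $R$.

We apply this first to the maps $G\to G(\rho)$ given by generators of $\cO_h$. If they extend, then $G\subset G_K$ is an $\cO_h$-submodule, and it comes from a family $F$ over $R$ by Lemma \ref{lem:proj}.

For (a), choose $\rho$ and finitely many sections that generate $\cA(m\rho+(1-s)j)$. They give maps $G^{\otimes s}\to G(\rho)$. If these extend, then $\cA\otimes F^{\otimes s}\to F_K$ has its image in $F$.

For (b), generating sections of $\cA(m\rho)$ give maps $G^{\otimes s}\to\cB'(\rho)$, where $\cB'=p_{h*}(\cB(sj))$ is flat with torsion-free fibers. Generating sections of a twist of $(\cB')^\vee$ give a map $\cB'\to\cO(\rho')^{\oplus N'}$, which is locally split injective wherever $\cB'$ is locally free. The components of the composites are tensor fields. If they are regular at $\eta$, then the map to $\cB$ extends as before.

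For (c), choose sections that generate $\cO(m\rho+j)\otimes\Lambda_1\otimes\cO(-j)$ as a left module. They act as differential operators of order at most $1$, so they give maps $J^1G\to G(\rho)$. If these extend, then $F\subset F_K$ is stable under $\Lambda_1$, and hence under $\Lambda$.

For a fiber product we take the union of the sets of tensor fields. Condition (E) passes to finite morphisms by the valuative criterion.
\end{proof}

\section{$\Theta$-stratifications and boundedness}

The goal of this section is the following.

\begin{thm}\label{thm:strat}
Let $\cM$ be tensorial. For every $\delta$, the invariant $\nu^{(\delta)}$ defines a weak $\Theta$-stratification of $\cM$. A single quasi-compact open substack contains the semistable loci for all $\delta$.
\end{thm}

\subsection{Admissible filtrations}\label{ss:local}

Until \S\ref{ss:monotone}, and again in Section \ref{sec:git}, we work in the \emph{local situation}. This means that we fix $h$ and $j$, and write $S,\cM,P,\delta,n$ for $T,\cM_h,P',\delta',n'$. Thus $S$ is affine, $\cM\to\cC$ is affine and of finite type, and all line bundles are those of $G$. Put $\mu=\deg(G)/r$.

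We may increase $q$, multiply a tensor field by $y_0$, or tensor it with $\det$, without affecting its regularity at $\eta$. So we assume that all $\varphi\in\cT$ have the same $q$, the same $\rho$ and the same $c\ge1$, and that $\cT$ contains $\varphi_0=y_0^\rho\det^{\otimes c}$. The degree $s$ may depend on $\varphi$. We write $J=J^q$.

Let $x\in\cM(k)$, and let $E$ be the generic fiber of $G$, a vector space over $k(y)=k(y_1,\dots,y_d)$. Subspaces of $E$ correspond to saturated subsheaves of $G$. A basis $e_1,\dots,e_r$ of $E$ and a vector $w\in\bQ^r$ define a filtration $E^{\ge a}=\langle e_i:w_i\ge a\rangle$, and hence a filtration $G^{\ge a}$. Every filtration arises in this way. We clear denominators without comment. Put $\tr w=\sum w_i$, and let $\|w\|$ be the Euclidean norm.

The \emph{state} $\Xi$ of $x$ in this basis is the set of linear forms
\[
\chi(w)=w_{i_1}+\dots+w_{i_s}-c\tr w
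\]
for which some $\varphi\in\cT$ is nonzero on $J\langle e_{i_1}\rangle\otimes\dots\otimes J\langle e_{i_s}\rangle$. It contains $0$ because of $\varphi_0$. Only finitely many states can occur. We put
\[
\pol(w)=\max_{\chi\in\Xi}\chi(w)\ \ge0,
\]
and call $w$ \emph{admissible} if $\pol(w)=0$. The number $\pol(w)$ depends only on the filtration, since
\begin{equation}\label{eq:pol}
c\tr w+\pol(w)=\max\{a_1+\dots+a_s:\text{some $\varphi$ is nonzero on }JE^{\ge a_1}\otimes\dots\otimes JE^{\ge a_s}\}.
\end{equation}

\begin{lemma}\label{lem:lift}
The filtration of $G$ defined by $w\in\bZ^r$ lifts to a filtration $f$ of $x$ if and only if $w$ is admissible. The lift is unique, and the state of $f(0)$ in the induced basis is $\{\chi\in\Xi:\chi(w)=0\}$.
\end{lemma}

\begin{proof}
The Rees family $\sum_a t^{-a}G^{\ge a}[t]$ has the basis $t^{-w_i}e_i$ at the generic point of the fiber $t=0$. In this basis, the component of $\varphi$ that gives rise to $\chi$ is multiplied by $t^{-\chi(w)}$. So all the fields are regular there if and only if $w$ is admissible. In that case (E), applied to $k[t]_{(t)}$, extends the constant lift over $\bG_m$ to $\bA^1$. The extension is unique and equivariant because $\cM\to\cC$ is separated. Setting $t=0$ gives the last claim.
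\end{proof}

Order the basis so that $w$ lies in the chamber $w_1\ge\dots\ge w_r$. Let $G_i$ be the saturated subsheaf with generic fiber $\langle e_1,\dots,e_i\rangle$. We call $G_i$ a \emph{step} of $w$ if $w_i>w_{i+1}$. Summation by parts in \eqref{eq:weight} gives
\begin{equation}\label{eq:ell}
\ell(w)=\sum_{i<r}(w_i-w_{i+1})\Big(P_{G_i}-\frac irP\Big)-\frac\delta r\tr w,\qquad\nu^{(\delta)}(w)=\frac{\ell(w)}{\|w\|}.
\end{equation}
So $\ell$ is linear on the chamber. If $\deg\delta\le d-1$, we put
\begin{equation}\label{eq:lambda}
\lambda(w)=(d-1)!\lim_{n\to\infty}\frac{\ell(w)(n)}{n^{d-1}}=\sum_{i<r}(w_i-w_{i+1})(\deg G_i-i\mu)-\bar\delta\tr w,
\end{equation}
where $\bar\delta\in\bQ$ depends only on $\delta$. On the hyperplane $\tr w=0$ this makes sense for every $\delta$.

For each state $\Xi$, the chamber is the union of the rational polyhedral cones $\sK_{\Xi,\chi}$ on which $\pol=\chi$, for $\chi\in\Xi$. The cone $\sK_{\Xi,0}$ consists of the admissible vectors in the chamber. We fix a finite set of integral generators for each of these finitely many cones, and call them \emph{basic}. Let $B$ bound the absolute values of their entries.

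\subsection{Boundedness of the semistable locus}

\begin{prop}\label{prop:bounded}
Let $\gamma\ge0$ be a rational function with real coefficients and degree at most $d-1$. There is a quasi-compact open substack of $\cM$, independent of $\delta$, that contains every geometric point all of whose filtrations satisfy $\nu^{(\delta)}\le\gamma$.
\end{prop}

\begin{proof}
Choose a basis adapted to the slope Harder--Narasimhan filtration of $G$. Let $v_1\ge\dots\ge v_r$ be the slopes of its graded pieces minus $\mu$, repeated according to rank. Then $\tr v=0$ and $\mu_{\min}(G^{\ge v_i})=v_i+\mu$.

For a subsheaf $G'$, the sheaf $JG'$ is filtered with quotients $\operatorname{Sym}^i\Omega\otimes G'$ for $i\le q$. Since $\Omega(2)$ is globally generated, $\mu_{\min}(JG')\ge\mu_{\min}(G')-2q$. If $\chi\in\Xi$ comes from the indices $i_1,\dots,i_s$, then some $\varphi$ is nonzero on $\bigotimes_l JG^{\ge v_{i_l}}$. By (F5),
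\[
\sum_l(v_{i_l}+\mu-2q)\le cr\mu+\rho .
\]
So the numbers $\chi(v)$, for $\chi\in\Xi$, have a uniform upper bound.

Consider the cone of those $w\in\sK_{\Xi,0}$ with $\tr w=0$ and with $w_i=w_{i+1}$ whenever $v_i=v_{i+1}$. It is defined by one of finitely many linear systems, which $v$ satisfies up to a bounded error. The distance to a nonempty polyhedron is at most a constant times the error in its defining system \cite{Hof}. So the point $w$ of this cone nearest to $v$ satisfies $\|v-w\|\le C'$, with $C'$ uniform. The vector $w$ is rational, and $\lambda(w)=(v,w)=\|w\|^2$. If $w\neq0$, then $\nu^{(\delta)}(w)\le\gamma$ bounds $\|w\|$ in terms of $\gamma$. Hence $\|v\|$ is bounded. We conclude by (F4), since $\cM\to\cC$ is quasi-compact.
\end{proof}

Taking $\gamma=0$, we fix a quasi-compact open $\cU_1\subset\cM$ that contains the semistable loci for all $\delta$.

\subsection{HN boundedness}

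\begin{prop}\label{prop:HN}
For every $\delta$, the invariant $\nu^{(\delta)}$ is HN bounded.
\end{prop}

When $\deg\delta\ge d$, the leading term of $\ell$ does not see the degrees of the steps. The following lemma deals with this case. We call an integral filtration primitive if its weights are coprime.

\begin{lemma}\label{lem:kempf}
Let $\sigma=\pm1$, and let $\cU\subset\cM$ be a quasi-compact open substack. Suppose that a geometric point $x$ of $\cU$ has a filtration with $\sigma\tr w<0$. Then $x$ has a unique primitive filtration $f_x$ that maximizes $-\sigma\tr w/\|w\|$. As $x$ varies, the weights of $f_x$ lie in a finite set and the degrees of its steps are bounded below.
\end{lemma}

\begin{proof}
\emph{Step 1: existence and uniqueness.} By a jet field we mean a field $K$ with a ring homomorphism $\partial:K\to K[z_1,\dots,z_d]/(z)^{q+1}$ that is the identity modulo $(z)$. An example is $k(y)$, with $\partial g=g(y+z)$. For a $K$-vector space $E$, put $JE=K[z]/(z)^{q+1}\otimes_{\partial,K}E$. This commutes with extensions of jet fields. Given linear maps $\varphi:(JE)^{\otimes s}\to(\det E)^{\otimes c}$, we define states and admissible filtrations as above.

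In a fixed basis, the admissible vectors form one of finitely many convex rational cones. On such a cone, a positive maximum of $-\sigma\tr w/\|w\|$ is attained on a single rational ray. Any two filtrations have a common adapted basis. So the maximum over all admissible filtrations, if positive, is attained by a unique primitive filtration. Its weights and its value lie in finite sets that do not depend on $K$.

\emph{Step 2: descent.} We claim that if the maximum is positive over an extension of jet fields that is regular as a field extension, then the maximizer is defined over $K$. By Step 1, we can choose a regular extension $K'$ for which the maximum is as large as possible. The ring $K'\otimes_KK'$ is a domain. The homomorphism $\partial\otimes\partial$ extends to its fraction field $K''$, which is again a regular extension of $K$. The two pullbacks to $K''$ of the maximizer over $K'$ are both maximizers, so they agree. Hence the maximizer over $K'$ is defined over $K$. By the choice of $K'$, it remains a maximizer over every regular extension. This proves the claim.

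\emph{Step 3: the degree bound.} Suppose that there are geometric points $x_i\in\cU(k_i)$ such that some step of $f_{x_i}$ has degree tending to $-\infty$. We pass to a subsequence on which the weights are constant. By generic freeness and Noetherian induction on an atlas of $\cU$, we may also assume that the $x_i$ come from one family over a ring $A$, for which $G$ is free on $\{g\ne0\}\subset\bA^d_A$ and $g\in A[y]$ is nonzero on every fiber. Then $E=k_i(y)^r$, and the tensor fields have matrices with entries in $A[y,1/g]$.

Fix a nonprincipal ultrafilter. Let $k^*$ and $K^*$ be the ultraproducts of the $k_i$ and of the $k_i(y)$. The subfield $k^*(y)\subset K^*$ consists of the classes of sequences of bounded degree, so the tensor fields are defined over it. The extension $K^*/k^*(y)$ is regular, for two reasons. First, the numerator and denominator of a nonzero root of a polynomial over $k_i[y]$ divide its extreme nonzero coefficients, so $k^*(y)$ is algebraically closed in $K^*$. Second, if $k^*$ has characteristic $p>0$, then the $p$-basis $y_1,\dots,y_d$ of $k^*(y)$ stays $p$-independent in $K^*$, so the extension is separable.

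A basis of $(K^*)^r$ is an ultraproduct of bases, and its state agrees with theirs for almost all $i$. Hence the ultraproduct of the $f_{x_i}$ is the maximizer over $K^*$. By Step 2 it is defined over $k^*(y)$. So for infinitely many $i$, the steps of $f_{x_i}$ are spanned by vectors of polynomials of bounded degree. Each such step contains a subsheaf of full rank that is a sum of copies of $\cO(-N)$, with $N$ independent of $i$. This bounds the degrees below, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HN}]
Let $x$ range over a quasi-compact open substack, and let $w\in\sK_{\Xi,0}$ satisfy $\ell(w)>0$. By (F3) it suffices to find a filtration $w'$ of $x$ with $\nu^{(\delta)}(w')\ge\nu^{(\delta)}(w)$ whose steps have degree uniformly bounded below.

If $\deg\delta\le d-1$, put $\sK=\sK_{\Xi,0}$. If $\deg\delta\ge d$, let $\sigma$ be the sign of $\delta$. When $x$ has a filtration with $\sigma\tr<0$, we take $w'=f_x$. Indeed, $f_x$ is the unique maximizer of the leading coefficient of $\nu^{(\delta)}$, up to scaling. Otherwise $\sigma\tr\ge0$ on $\sK_{\Xi,0}$, so $\tr w=0$. We then let $\sK$ be the face $\sK_{\Xi,0}\cap\{\tr=0\}$. In both remaining cases $\sK$ is generated by basic vectors, $\lambda$ is defined on it, and $\lambda\le C'\|\cdot\|$ on it with $C'$ uniform.

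Let $w^*$ maximize $\lambda(u)-\frac12\|u\|^2$ on $\sK$. It is rational, and
\[
\lambda(w^*)=\|w^*\|^2,\qquad\lambda(u)\le(w^*,u)\quad\text{for all }u\in\sK .
\]
In particular $\|w^*\|\le C'$. If $w^*\ne0$, then its ray is the unique maximizer of $\lambda/\|\cdot\|$ on $\sK$, and we take $w'=w^*$. If $w^*=0$, then $\lambda(w)=0$, and we take $w'=w$. In both cases $\nu^{(\delta)}(w')\ge\nu^{(\delta)}(w)$ and $\lambda(w')=(w^*,w')$.

Write $w'$ as a positive combination of basic generators $u$ of $\sK$. Each of them satisfies $\lambda(u)=(w^*,u)$, which is uniformly bounded below. Every term of \eqref{eq:lambda} for $u$ is uniformly bounded above. So the steps of $u$ have degree bounded below. Each step of $w'$ is a step of one of these $u$.
\end{proof}

\begin{coroll}\label{cor:largedelta}
Suppose that $\deg\delta\ge d$, and let $\sigma$ be the sign of $\delta$. For all sufficiently large $\kappa\in\bQ$, the semistable loci for $\delta$ and for $\delta_\kappa=\sigma\kappa n^{d-1}$ coincide.
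\end{coroll}

\begin{proof}
Both loci lie in $\cU_1$. If $x\in\cU_1$ has a filtration with $\sigma\tr<0$, then $x$ is unstable for $\delta$. By Lemma \ref{lem:kempf} and \eqref{eq:lambda}, $f_x$ also destabilizes $x$ for $\delta_\kappa$ once $\kappa$ exceeds a uniform bound. Otherwise we test semistability on admissible basic vectors $u$, which suffices by linearity. If $\sigma\tr u>0$, then $\ell(u)<0$ for both parameters once $\kappa$ exceeds a uniform bound. If $\tr u=0$, then $\ell(u)$ is the same for both.
\end{proof}

\subsection{Monotonicity}\label{ss:monotone}

We return to a general tensorial stack.

\begin{proof}[Proof of Theorem \ref{thm:strat}]
The finitely many maps $\cM_h\to\cM$ are smooth and quasi-compact, and they are jointly surjective on geometric points. They identify filtrations and, as noted in \S\ref{ss:proj}, the numerical invariants. So HN boundedness and the second assertion follow from Propositions \ref{prop:HN} and \ref{prop:bounded}. By Theorem \ref{thm:HL}, it remains to prove strict $\Theta$-monotonicity.

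Let $Y\setminus0\to\cM$ be equivariant, with $Y=\Spec R[t]$. After a finite extension of $R$, the map $\Spec R\to S$ lifts to $T$. Choose $h$ such that the closed point of $\{t=1\}$ maps to $\cM_h$. Then all of $Y\setminus0$ does, because $\cM_h$ is open and contains the filtrations of its points.

Apply Proposition \ref{prop:HHJ} to $G$, and replace $\Sigma$ by its normalization, which is finite over it. Away from $D$, the tensor fields are sections over $\bP^d_{Y\setminus0}$ of vector bundles built from $\cE$. They extend to the regular scheme $\bP^d_Y\setminus D$, since the missing set has codimension $2$. So they are regular at the generic point of every fiber of $\bP^d_\Sigma\to\Sigma$. By (E), the lift of $\widetilde G$ to $\cM_h$ extends over all points of $\Sigma$ of codimension $1$. Since $\Sigma$ is normal and $\cM_h\to\cC$ is affine, it extends over $\Sigma$. The extension is equivariant by uniqueness.

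At each fixed point of $\Sigma_0$, the graded pieces of $\widetilde G$ have the same ranks as those of $\cE|_0$. So $\nu^{(\delta)}-\nu^{(0)}$ takes the same value at all these points, and the inequalities for $\nu^{(0)}$ give those for $\nu^{(\delta)}$.
\end{proof}

The same proof applies to each $\cM_h$, so the stratification is also available in the local situation.

\section{Invariant sections on projective space}\label{sec:git}

In this section we work in the local situation of \S\ref{ss:local}, and we assume that $\deg\delta\le d-1$.

\subsection{The Gieseker point}

Let $\cU_0\subset\cM$ be any quasi-compact open substack that contains $\cM^{\sst}$. Take $n$ so large that the sheaves $G$ in $\cU_0$ are $n$-regular, and put $V=\bZ^{P(n)}$. Let $\Fr\to\cU_0$ be the $\GL(V)$-torsor of frames $V\otimes\cO\cong\pi_*G(n)$. It is quasi-affine over a Quot scheme, so it is a separated scheme of finite type over $S$.

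A frame gives a surjection $V\otimes J(\cO(-n))\to JG$. Over $\bA^d$ the sheaf $J(\cO(-n))$ is free, and $\det G=b_d$ by \eqref{eq:det}. So each $\varphi\in\cT$ assigns to an element of $V^{\otimes s}$ a tuple of polynomials in $y_1,\dots,y_d$ with coefficients in $b_d^{\otimes c}$. Only finitely many monomials occur over $\Fr$. The coefficients, for all $\varphi\in\cT$, form an equivariant section
\[
\Phi\in\bV_2\otimes\Gamma(\Fr,b_d^{\otimes c}),
\]
where $\bV_2$ is a finite direct sum of tensor powers of $V^\vee$. In the same way, $\det:G^{\otimes r}\to\det G$ gives $\tau\in\bV_1\otimes\Gamma(\Fr,b_d)$. Neither section has zeros, because $\varphi_0\in\cT$. We obtain an equivariant morphism to a product of spaces of lines,
\[
\iota=([\tau],[\Phi]):\Fr\longrightarrow\bP:=\big(\bP(\bV_1)\times\bP(\bV_2)\big)_S .
\]

\begin{lemma}\label{lem:qf}
The morphism $\iota$ is quasi-finite.
\end{lemma}

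\begin{proof}
Fix a geometric point of $\bP$. The point $[\tau]$ gives the Pl\"ucker coordinates of the quotient $V\otimes k(y)\to E$, so it determines the torsion-free quotient $G$ of $V\otimes\cO(-n)$. Then $[\Phi]$ determines the tensor fields up to a common scalar, which is fixed by $\varphi_0$. The lifts of $G$ with given tensor fields form a closed subscheme of an affine $k$-scheme of finite type. It is proper by (E), and hence finite.
\end{proof}

For a constant $C_0$ to be chosen below, put
\[
\alpha=\frac{P(n)+\delta(n)}r,\qquad\epsilon=C_0\big(n^{d-1}+|\delta(n)|\big).
\]
For $n\gg0$ we have $\alpha-c\epsilon>0$, so $\cO(\alpha-c\epsilon,\epsilon)$ is ample on $\bP$. An \emph{invariant of level $l>0$} is an integral polynomial $\theta$ on $\bV_1\times\bV_2$ of bidegree $(l(\alpha-c\epsilon),l\epsilon)$ such that
\begin{equation}\label{eq:invariant}
\theta(\tau\circ g,\Phi\circ g)=\det(g)^l\,\theta(\tau,\Phi)\qquad\text{for }g\in\GL(V).
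\end{equation}
It defines a section over $\cU_0$, also denoted $\theta$, of the line bundle
\[
l(\alpha-c\epsilon)b_d+l\epsilon c\,b_d-lM_n=-l\,L_n^{(\delta)} .
\]

\begin{prop}\label{prop:git}
There is an integer $C_0>0$, independent of $\delta$ and $\cU_0$, such that the following hold for $n\gg0$.
\begin{enumerate}[(a)]
\item The open substacks $\cM^{\sst}_\theta=\cM^{\sst}\cap\{\theta\ne0\}$, for $\theta$ an invariant, cover $\cM^{\sst}$.
\item Each $\cM^{\sst}_\theta$ has an adequate moduli space that is quasi-affine and of finite type over $S$.
\end{enumerate}
\end{prop}

\subsection{The Hilbert--Mumford weights}

The proof of Proposition \ref{prop:git} uses three lemmas. Fix $n_0$ such that the sheaves $G$ in $\cU_1$ are $n_0$-regular. For a saturated subsheaf $G'\subset G$, put $e(G')=\deg\big((G/G')(n_0)\big)\ge0$.

\begin{lemma}\label{lem:sections}
There is an integer $C_1\ge0$ with the following property. For every integer $N\ge0$ and all $n$ large in terms of $N$, every $G$ in $\cU_1$ and every saturated $G'\subset G$ of rank $i$ with $e(G')\ge N$ satisfy
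\[
h^0(G'(n))-\frac irP(n)\le\Big(C_1-\frac N{(d-1)!}\Big)n^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $A=k[y_0,\dots,y_d]$ and $\psi(n)=\dim A_{n-n_0}$. Let $\Gamma\subset\bigoplus_nH^0((G/G')(n))$ be the $A$-submodule generated by the image of $H^0(G(n_0))$. Its associated sheaf is $G/G'$, and $\dim\Gamma_n\le P(n)-h^0(G'(n))$ for $n\ge n_0$.

Adding one generator at a time filters $\Gamma$ with quotients $(A/I_l)(-n_0)$. Exactly $r-i$ of the ideals $I_l$ are zero. For the others, let $e_l$ be the degree of the greatest common divisor of $I_l$. Then $\sum e_l=e(G')$, and the corresponding quotient has dimension at least $\psi(n)-\psi(n-e_l)$ in degree $n$. The function $e\mapsto\psi(n)-\psi(n-e)$ is nondecreasing and concave and vanishes at $0$, so it is subadditive. Hence $\dim\Gamma_n\ge(r-i)\psi(n)+\psi(n)-\psi(n-N)$, and
\[
h^0(G'(n))-\frac irP(n)\le(r-i)\Big(\frac{P(n)}r-\psi(n)\Big)-\big(\psi(n)-\psi(n-N)\big).
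\]
For large $n$, the first term is a polynomial of degree at most $d-1$ that does not depend on $N$. The second is asymptotic to $Nn^{d-1}/(d-1)!$.
\end{proof}

\begin{lemma}\label{lem:weightzero}
If $x$ is a semistable geometric point and $f$ is a filtration of $x$ with $\ell(f)=0$, then $f(0)$ is semistable.
\end{lemma}

\begin{proof}
Otherwise, let $f'$ be the HN filtration of $f(0)$. By uniqueness it is preserved by $\bG_m$, so it consists of graded subsheaves. Choose a homogeneous basis of $\gr E$ adapted to $f'$, and lift it to a basis of $E$ adapted to $f$. Let $w$ and $w'$ be the weights of $f$ and $f'$. By Lemma \ref{lem:lift}, each $\chi\in\Xi$ has either $\chi(w)<0$, or $\chi(w)=0$ and $\chi(w')\le0$. So $Nw+w'$ is admissible for $x$ when $N\gg0$. Its graded pieces are then the bigraded pieces of $f$ and $f'$. By \eqref{eq:weight} its weight is $N\ell(f)+\ell(f')>0$, which is a contradiction.
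\end{proof}

Consider a geometric point of $\Fr$ over a semistable point $x$. A one-parameter subgroup $\gamma$ of $\GL(V_k)$ multiplies the vectors of weight $a$ by $t^{-a}$, and defines a filtration $V^{\ge a}$. Let $\tr\gamma$ be the sum of its weights. Let $E^{\ge a}$ be the span of the image of $V^{\ge a}$, and write this filtration as a vector $w$ in the chamber of some basis.

The map $V^{\ge a}\otimes J(\cO(-n))\to JG^{\ge a}$ is generically surjective. So by \eqref{eq:pol}, $\Phi\circ\gamma(t)$ has a pole of order $c\tr w+\pol(w)$ at $t=0$. In the same way, $\tau\circ\gamma(t)$ has a pole of order $\tr w$. The Hilbert--Mumford weight is therefore
\[
\HM(\gamma)=\tr\gamma-\alpha\tr w-\epsilon\pol(w).
\]
Comparing pole orders in \eqref{eq:invariant} shows that GIT semistability means $\HM\le0$. It also shows that $\HM(\gamma)=0$ if an invariant is nonzero at the limit point in $\bP$.

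\begin{lemma}\label{lem:HM}
Let $C_0=2BC_1+B+1$ and $n\gg0$. For every geometric point of $\Fr$ over $\cM^{\sst}$ and every $\gamma$, we have $\HM(\gamma)\le0$. If equality holds, then the limit under $\gamma$ exists in $\Fr$ and lies over $\cM^{\sst}$.
\end{lemma}

\begin{proof}
We have $V^{\ge a}\subset H^0(G^{\ge a}(n))$ for all $a$. It follows that $\HM(\gamma)\le W(w)$, where
\[
W(u)=\sum_{i<r}(u_i-u_{i+1})\Big(h^0(G_i(n))-\frac irP(n)\Big)-\frac{\delta(n)}r\tr u-\epsilon\pol(u),
\]
and that equality holds only if all these inclusions are equalities. The function $W$ is linear on a cone $\sK_{\Xi,\chi}$ that contains $w$. Let $u$ be a basic generator of this cone. Note that $\sum_i(u_i-u_{i+1})\le2B$ and $|\tr u|\le rB$. Fix $N$ such that $Nn^{d-1}/(d-1)!>2BC_1n^{d-1}+B|\delta(n)|$ for $n\gg0$. There are three cases.
\begin{enumerate}[(C1)]
\item Suppose that $\pol(u)\ge1$. Lemma \ref{lem:sections}, with $0$ in place of $N$, gives
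\[
W(u)\le2BC_1n^{d-1}+B|\delta(n)|-\epsilon<0 .
\]
\item Suppose that $u$ has a step with $e(G_i)\ge N$. Then $W(u)<0$ by Lemma \ref{lem:sections} and the choice of $N$.
\item Otherwise $u$ is admissible, and its steps lie in a fixed bounded family by (F3). So $W(u)=\ell(u)(n)$ for $n\gg0$, and $\ell(u)$ lies in a fixed finite set. Semistability gives $\ell(u)\le0$. Hence for $n\gg0$ we have $W(u)\le0$, with equality only if $\ell(u)=0$.
\end{enumerate}
The bounds on $n$ are uniform in $x$ and $\gamma$. This proves $\HM(\gamma)\le0$.

If equality holds, then $w$ is a nonnegative combination of vectors as in (C3) with $\ell(u)=0$. So $w$ lifts to a filtration $f$ of $x$ with $\ell(f)=0$, and $f(0)$ is semistable by Lemma \ref{lem:weightzero}. Moreover, $V^{\ge a}=H^0(G^{\ge a}(n))$ for all $a$. So $\gamma(t)$ carries the given frame to a frame of the Rees family over $\bA^1$. Its value at $t=0$ is the limit.
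\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:git}]
Part (a) follows from Lemma \ref{lem:HM} and (F2).

For (b), let $Q\subset\Fr$ be the preimage of $\cM^{\sst}_\theta$. It is quasi-finite and separated over the affine scheme $\bP_\theta$, so it is quasi-affine. A sufficiently large finitely generated $\GL(V)$-stable subalgebra of $\cO(Q)$ gives an equivariant open immersion of $Q$ into an affine scheme $\overline Q$ of finite type over $\bP_\theta$. Let $\overline\sM=\Spec\cO(\overline Q)^{\GL(V)}$.

We claim that $Q$ and $\overline Q\setminus Q$ have disjoint images in $\overline\sM$. If not, then by (F1) and (F2) some geometric point of $Q$ has a limit in $\overline Q\setminus Q$ under some $\gamma$. Since $\theta$ is nonzero at this limit, $\HM(\gamma)=0$. By Lemma \ref{lem:HM} the limit exists over $\cM^{\sst}$, and so it exists in $Q$. This contradicts the separatedness of $\overline Q$.

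The image of $\overline Q\setminus Q$ is closed. Its complement in $\overline\sM$ has preimage $Q$, and is therefore an adequate moduli space for $\cM^{\sst}_\theta$.
\end{proof}

\subsection{Semistable reduction}

For $\Theta$-stratifications, semistable reduction is proved in \cite[\S6]{AHH}. The invariants give a short argument that also covers our weak stratifications.

\begin{prop}\label{prop:ssred}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and uniformizer $\varpi$. Let $x\in\cM(R)$ have semistable generic fiber. Then the closure of $x_K$ in $\cM_R$ contains a semistable point of the special fiber.
\end{prop}

\begin{proof}
Let $\gamma$ be the value of $\nu_{\max}$ at the special fiber of $x$, and take $\cU_0=\cM_{\le\gamma}$. This is quasi-compact by Proposition \ref{prop:bounded}, and it contains the HN filtrations of its points. Since the loci $\cM_{\le\gamma'}$ are open, $\nu_{\max}$ is generically constant on each irreducible closed subset. So it takes finitely many values on $\cU_0$. Choose $n\gg0$ at which all the nonzero values are positive, and choose an invariant $\theta$ with $\theta(x_K)\ne0$.

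Let $Z\subset\Fr_R$ be the reduced closure of the orbit of frames of $x_K$. It is integral, and its special fiber is nonempty. Its normalization $Z'$ is finite over $Z$ and carries an action of $\GL(V)$. Let $u/v$, with $v>0$, be the minimum of $\ord_D\theta/\ord_D\varpi$ over the components $D$ of the special fiber of $Z'$. Then $\theta^v/\varpi^u$ is an invariant regular section on $Z'$ of a positive multiple of $-L_n^{(\delta)}$. It is nonzero at some geometric point $z$ of the special fiber.

Suppose that $z$ lies over an unstable point, with HN filtration $f$. Splitting the induced filtration of $H^0(G(n))$ gives a one-parameter subgroup under which the image of $z$ has a limit in $Z$. By finiteness, $z$ has a limit in $Z'$. So a positive multiple of $-f^*L_n^{(\delta)}$ has a nonzero section on $\Theta$. This means that $\ell(f)(n)\le0$, contrary to the choice of $n$.
\end{proof}

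\section{Ampleness}

We now return to a tensorial stack $\cM\to\Coh^d(X)_P$.

\begin{thm}\label{thm:ample}
There is a constant $C$ such that the following hold for every $\delta$. The stack $\cM^{\sst}$ has an adequate moduli space $\sM$, which is a quasi-projective $S$-scheme. For $n\gg0$ and $a$ as in \eqref{eq:threshold}, the class $-L_n^{(\delta)}+a\,b_{d+1}$ descends to an $S$-ample class on $\sM$.

Suppose in addition that, for every complete discrete valuation ring over $S$, every point of $\cM$ over its fraction field extends after an extension of discrete valuation rings. Then $\sM$ is projective over $S$.
\end{thm}

\subsection{Poles along the Chow divisor}

Assume for the moment that $S=T$, $m=1$ and $j=0$. Fix a quasi-compact open $\cU_0\subset\cM$ that contains the semistable loci for all $\delta$. Section \ref{sec:git} provides invariants $\theta$ on each $\cU_0\cap\cM_h$.

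\begin{prop}\label{prop:poles}
There is a constant $C$, independent of $\delta$, with the following property. Suppose that $\deg\delta\le d-1$, that $n\gg0$, and that $a$ satisfies \eqref{eq:threshold}. Let $\theta$ be an invariant of level $l$ on $\cU_0\cap\cM_h$. For $v$ large and divisible, $\theta^v\zeta_h^{vla}$ extends to a section on $\cU_0$ that vanishes outside $\cM_h$.
\end{prop}

\begin{proof}
\emph{Step 1: a flat limit of $G$.} Choose a smooth surjection $U=\Spec A\to\cU_0$ on which all the $b_i$ are trivial. Then $\zeta=\zeta_h$ is an element of $A$, and $G$ is defined over $U_\zeta=\Spec A[1/\zeta]$. Write $G$ as a quotient of a sum of line bundles from $\bP^d$, and let $U'\subset U\times\Quot$ be the schematic closure of the graph. Then $U'\to U$ is projective and is an isomorphism over $U_\zeta$. The function $\zeta$ is a nonzerodivisor on $U'$, and $G$ extends to a flat family $G'$ over $U'$. Choose $C_2$ such that $\zeta^{C_2}\varphi$ extends to a homomorphism $(JG')^{\otimes s}\to(\det G')^{\otimes c}(\rho)$ for all $\varphi\in\cT$. None of these choices involves $n$ or $\delta$.

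\emph{Step 2: comparing determinants.} The line bundles $M_n(F)$ and $M_n(G')$ are identified over $U_\zeta$. So there are Cartier divisors $D_n$ on $U'$, supported on $\{\zeta=0\}$, with $M_n(F)=M_n(G')(D_n)$. Since $G'\otimes K(y_0,\dots,y_d)$ is acyclic, $\Delta^{d+1}M_n(G')$ is trivialized on all of $U'$. Over $U_\zeta$ we have $p_{h*}(F\otimes K(h))=G\otimes K(y_0,\dots,y_d)$, so this trivialization corresponds to $\zeta_{h,n}$. Lemma \ref{lem:chow} gives $\Delta^{d+1}D_n=\dv(\zeta)$ for all $n$. Hence, with $E_i=\Delta^iD_0$,
\[
D_n=\binom n{d+1}\dv(\zeta)+\sum_{i=0}^d\binom niE_i,\qquad b_d(F)=b_d(G')(E_d).
\]
It follows that a local generator of $-L_n^{(\delta)}(G')$, viewed as a rational section of $-L_n^{(\delta)}(F)$, has divisor
\begin{equation}\label{eq:shift}
\alpha E_d-D_n=-\binom n{d+1}\dv(\zeta)+\Big(\alpha-\binom nd\Big)E_d-\sum_{i<d}\binom niE_i .
\end{equation}
Each $\pm E_i$ is bounded by a fixed multiple of $\dv(\zeta)$, and $\alpha-\binom nd=O(n^{d-1}+|\delta(n)|)$.

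\emph{Step 3: valuations.} Let $A\to R$ be a map to a discrete valuation ring in which $\zeta\ne0$. It lifts to $U'$. We take $n$ so large that all fibers of $G'$ are $n$-regular, and we compute $\theta$ in a basis of $H^0(G'_R(n))$. The sheaf $G'_R$ is flat over $R$, so it is free at $\eta$. Hence the coordinates $\tau$ are regular sections of $b_d(G'_R)$. The coordinates $\zeta^{C_2}\Phi$ are regular by Step 1. Since $\theta$ has degree $l\epsilon$ in $\Phi$, its order as a section of $-lL_n^{(\delta)}(G')$ is at least $-l\epsilon C_2\ord\zeta$. By \eqref{eq:shift}, its order as a section of $-lL_n^{(\delta)}(F)$ is at least $-la_0\ord\zeta$, where
\[
a_0=\binom n{d+1}+C_3\big(n^{d-1}+|\delta(n)|\big)
\]
and the integer $C_3$ is independent of $n$, $\delta$, $\theta$ and $R$.

\emph{Step 4: extension.} Replacing $\theta$ by a power, we assume that $la_0\in\bZ$. Put $g=\theta\zeta^{la_0}\in A[1/\zeta]$. The integral closure of a Noetherian domain is an intersection of discrete valuation rings. So by Step 3, $g$ is integral over $A/\mathfrak p$ for each minimal prime $\mathfrak p$ not containing $\zeta$. Hence $g$ is integral over $A$. There is then an $N$ such that $\zeta^Ng^v$ lifts to $A$ for all $v\ge1$.

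The two pullbacks of such a lift to the Noetherian scheme $U\times_{\cU_0}U$ agree where $\zeta\ne0$. So they agree after multiplication by $\zeta^{N'}$, with $N'$ independent of $v$. Thus $\zeta^{N+N'}g^v$ extends to a section on $\cU_0$. Take $C=C_3+1$, so that $a>a_0$. Any $v$ for which $vl(a-a_0)$ is an integer larger than $N+N'$ has the required property.
\end{proof}

\subsection{Construction of the moduli space}

\begin{proof}[Proof of Theorem \ref{thm:ample}]
\emph{Step 1: the case $S=T$, $m=1$, $\deg\delta\le d-1$.} Fix $n\gg0$ and $a$. By Propositions \ref{prop:git} and \ref{prop:poles}, a positive multiple $\cL$ of $-L_n^{(\delta)}+ab_{d+1}$ has finitely many sections whose nonvanishing loci cover $\cM^{\sst}$ and have quasi-affine adequate moduli spaces of finite type. The ratios of these sections are functions, so they descend to the moduli spaces, where they cut out the overlaps. Hence the moduli spaces glue to a scheme $\sM$, which is an adequate moduli space for $\cM^{\sst}$. The ratios define a line bundle on $\sM$ that pulls back to $\cL$. It is ample, because $\sM$ is covered by quasi-affine nonvanishing loci of its sections. So $\sM$ is quasi-projective. By (F1) it does not depend on $n$ or $a$.

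\emph{Step 2: general $m$.} For each $0\le j<m$, apply Step 1 to $F(j)$, $\cO(m)$ and $\delta'$, with $n=mn'+j$. We mark the resulting objects with a prime, so that $M'_{n'}=M_n$. Define $\beta\in\bQ$ by
\[
\binom n{d+1}=m^{d+1}\binom{n'}{d+1}+\beta\binom{n'}d+O(n^{d-1}).
\]
By \eqref{eq:KM}, $b'_{d+1}=m^{d+1}b_{d+1}$ and $b_d'=m^db_d+\beta b_{d+1}$. With $\alpha=(P(n)+\delta(n))/(m^d\rk)$, we get
\[
-(L')^{(\delta')}_{n'}+a'b'_{d+1}=-L_n^{(\delta)}+(m^{d+1}a'+\beta\alpha)\,b_{d+1}.
\]
Since $\alpha=\binom{n'}d+O(n^{d-1}+|\delta(n)|)$, the bound for $a'$ becomes \eqref{eq:threshold} for $a=m^{d+1}a'+\beta\alpha$, after enlarging $C$ independently of $\delta$.

\emph{Step 3: the case $\deg\delta\ge d$.} Let $\sigma$ be the sign of $\delta$. By Corollary \ref{cor:largedelta}, applied on each $\cM_h$, the stack $\cM^{\sst}$ is also the semistable locus for $\delta_\kappa$ for all large $\kappa$. So $\sM$ exists. Put
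\[
A_n=-L_n^{(0)}+\Big(\binom n{d+1}+Cn^{d-1}\Big)b_{d+1},\qquad N=\frac\sigma{\rk}b_d+Cb_{d+1}.
\]
By \eqref{eq:KM}, $A_n$ is a polynomial in $n$ of degree at most $d-1$. Step 2 for $\delta_\kappa$ says that
\[
A_n+\kappa n^{d-1}N+u\,b_{d+1}
\]
descends to an ample class for all $u\ge0$, once $n$ is large in terms of $\kappa$. Taking differences shows that $b_{d+1}$, $N$ and the coefficients of $A_n$ all descend. They do so uniquely, because pullback is injective on Picard groups by (F1).

In their finite dimensional span in $\Pic(\sM)_\bQ$, the ample classes form an open convex cone. Dividing by $\kappa n^{d-1}$ and letting first $n$ and then $\kappa$ tend to infinity shows that $N$ lies in the closure of this cone. Now fix one large $\kappa$. For $n\gg0$ and $a$ as in \eqref{eq:threshold}, there is a $u\ge0$ with
\[
-L_n^{(\delta)}+ab_{d+1}=\big(A_n+\kappa n^{d-1}N+u\,b_{d+1}\big)+\big(|\delta(n)|-\kappa n^{d-1}\big)N .
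\]
This is an ample class plus a nonnegative multiple of $N$, so it is ample.

\emph{Step 4: descent to $S$.} We have constructed the moduli space $\sM_T$ of $\cM_T^{\sst}$. By flat base change and uniqueness in (F1), it carries a descent datum for $T\to S$, and so does each of the line bundles above. Hence $\cM^{\sst}$ has an adequate moduli space $\sM$, which is a separated algebraic space of finite type over $S$, and the line bundles descend to it. Relative ampleness can be checked after the base change $T\to S$. So they are $S$-ample, and $\sM$ is a quasi-projective $S$-scheme.

\emph{Step 5: properness.} By Corollary \ref{cor:largedelta} we may assume that $\deg\delta\le d-1$. Let $R$ be a discrete valuation ring over $S$ with fraction field $K$. It suffices to extend a given $K$-point of $\sM$ after an extension of $R$. So we may assume that $R$ is complete, that it lies over $T$, and that the point comes from some $x\in\cM(R)$ with $x_K$ semistable. Then $x$ lies in some $\cM_h$. By Proposition \ref{prop:ssred}, the closure of the $K$-point in $\sM_R$ meets the special fiber. The local ring of this closure at such a point dominates $R$ inside $K$, so it equals $R$. Hence the point extends. Thus $\sM$ is proper over $S$, and it has an $S$-ample line bundle.
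\end{proof}

\begin{coroll}\label{cor:notwist}
If the fibers of $X\to S$ have dimension at most $d$, then $-L_n^{(\delta)}$ descends to an $S$-ample class on $\sM$ for $n\gg0$.
\end{coroll}

\begin{proof}
Varying $a$ shows that $b_{d+1}$ and $L_n^{(\delta)}$ both descend. After a smooth cover of $S$, there is a tuple $h$ with $V(h)=\emptyset$. It trivializes $m^{d+1}b_{d+1}$.
\end{proof}

\section{Applications to pairs and $\Lambda$-modules}

\subsection{$\Theta$-stratifications in arbitrary characteristic}

\begin{thm}\label{thm:pairs}
Let $\cM$ be $\Pair^d_\cA(X)_P$ or $\Lambda\Coh^d(X)_P$. For every $\delta$, the invariant $\nu^{(\delta)}$ defines a $\Theta$-stratification of $\cM$, and $\cM^{\sst}$ has an adequate moduli space polarized as in Theorem \ref{thm:ample}. For pairs, this space is projective over $S$.
\end{thm}

\begin{proof}
Both stacks are tensorial by Proposition \ref{prop:examples}. Pairs extend over complete discrete valuation rings by \cite[Prop.~6.16 and proof of Thm.~6.17]{HHJ}, where that step does not use the characteristic. So Theorems \ref{thm:strat} and \ref{thm:ample} give everything except that $\ev_1:\mathfrak S_\gamma\to\cM_{\le\gamma}$ is a closed immersion. This map is finite and radicial, so it suffices to show that its geometric fibers have no nonzero tangent vectors.

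We treat both cases at once by considering a $\Lambda$-module $F$ with a map $\beta:\cA\to F$, where $\Lambda=\cO_X$ or $\cA=0$. A filtration $f\in\mathfrak S_\gamma(k)$ consists of submodules $F^{\ge i}$ such that $F^{\ge0}$ contains the image of $\beta$. A tangent vector to the fiber at $f$ is a collection of $\Lambda$-linear maps $\xi_i:F^{\ge i}\to F/F^{\ge i}$ such that
\[
\xi_i|_{F^{\ge i+1}}=\xi_{i+1}\bmod F^{\ge i},\qquad\xi_0\circ\beta=0 .
\]
Suppose that they are not all zero. Let $u\ge1$ be minimal such that $\xi_i$ takes values in $F^{\ge i-u}/F^{\ge i}$ for all $i$. By the first condition, the $\xi_i$ induce maps $\gr_i\to\gr_{i-u}$, and by minimality these are not all zero. Their sum $\bar\xi$ is a nilpotent $\Lambda$-linear endomorphism of $\gr F$ with $\bar\xi\circ\gr\beta=0$. So $1+\bar\xi$ is an automorphism of $f(0)$. It does not preserve the filtration $f_0$ of $f(0)$ defined by the grading.

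The filtrations $t\mapsto f(zt)$, for $z\in\bA^1$, connect $f$ to $f_0$ in $\Filt(\cM_{\le\gamma})$. Hence $f_0\in\mathfrak S_\gamma$. So $f_0$ and $(1+\bar\xi)f_0$ are distinct points of the fiber of $\ev_1$ over $f(0)$. This is impossible because $\ev_1$ is radicial.
\end{proof}

\begin{remark}
The base in \cite{HHJ} is only assumed to be quasi-compact. For pairs this causes no difficulty, since $X$, $\cO(1)$ and $\cA$ come locally on $S$ from a finitely generated ring. The $\Theta$-stratification is obtained by base change in every characteristic. If $S$ is defined over $\bQ$, then so is the polarized moduli space, because good moduli spaces commute with arbitrary base change.
\end{remark}

\begin{remark}
For $\delta>0$ of degree at least $d$, the semistable pairs are the quotient husks of \cite{Kol}, by \cite[Prop.~6.6]{HHJ}. Their moduli space was shown to be projective for smooth projective varieties in \cite{Lin}. Theorem \ref{thm:pairs} gives it an explicit polarization over any Noetherian base.
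\end{remark}

\subsection{Sharpness}

By \eqref{eq:KM}, on any proper curve that maps to a fiber of $\cM^{\sst}\to S$ we have
\[
\deg\big(-L_n^{(\delta)}+ab_{d+1}\big)=\Big(a-\binom n{d+1}\Big)\deg b_{d+1}+O\big(n^{d-1}+|\delta(n)|\big).
\]
So the main term of \eqref{eq:threshold} is needed whenever $b_{d+1}$ has positive degree on such a curve. In that case $-L_n^{(\delta)}$ is not even nef for $\deg\delta\le d$ and $n\gg0$. The next example shows that both error terms are needed as well.

\begin{example}\label{ex:quadrics}
Let $X=\bP^{d+1}_k$, $\cA=\cO(-d)$ and $\delta\ge0$. For a quadric $Z\subset X$, consider the pair given by the restriction map $\cA\to F=\cO_Z(-d)$. Here $P(n)=\binom nd+\binom{n-1}d$. Any nonzero proper pure quotient of $F$ of dimension $d$ is $\cO_H(-d)$ for a hyperplane $H$, and has Hilbert polynomial $\binom nd>P(n)/2$. So $F$ is Gieseker stable. The map from $\cA$ is surjective, so all filtrations of the pair have nonnegative weights. By \eqref{eq:weight}, the pair is semistable.

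Let $Z$ move in a pencil. The sequence
\[
0\to\cO(n-d-2)\boxtimes\cO(-1)\to\cO(n-d)\boxtimes\cO\to F(n)\to0
\]
gives $\deg M_n=\binom{n-1}{d+1}$. Hence $\deg b_{d+1}=1$ and $\deg b_d=-1$, and
\[
\deg\big(-L_n^{(\delta)}+ab_{d+1}\big)=a-\binom n{d+1}-\frac12\binom{n-1}{d-1}-\frac12\delta(n).
\]
This must be nonnegative if the class is ample on $\sM$.
\end{example}

\begin{example}\label{ex:jacobian}
Monotonicity and boundedness do not imply ampleness. Let $X$ be a smooth projective curve of genus $g\ge1$ over an algebraically closed field, with $\deg\cO(1)=1$ and $P(n)=n+1-g$. Let $\cM$ be the Jacobian of $X$. A Poincar\'e bundle defines a map $\cM\to\Coh^1(X)_P$, which is a $\bG_m$-torsor and hence affine. Since $\cM$ is a projective scheme, every point is semistable and $\cM$ is its own moduli space. Both monotonicity conditions of \cite[Def.~2.28]{HHJ} hold with $\Sigma=Y$.

Here $b_2=0$, and $L_n^{(1)}=M_0+(g-2)b_1$ for all $n$. Twisting the Poincar\'e bundle by $N\in\Pic(\cM)$ changes $L_n^{(1)}$ by $-N$. So for a suitable Poincar\'e bundle, $-L_n^{(1)}+ab_2$ is anti-ample for all $n$ and $a$.
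\end{example}

\begin{example}\label{ex:weak}
The stratification in Theorem \ref{thm:strat} need not be a $\Theta$-stratification. Let $k'/k$ be a purely inseparable extension of degree $p$, let $X=\bP^d_k$, and let $\delta=-1$. Let $\cM$ be the stack of torsion-free sheaves of commutative unital algebras with $P(n)=p\binom{n+d}{d}$. It is tensorial by Proposition \ref{prop:examples}. Consider the $k$-point $F=\cO_X\otimes_kk'$.

In a filtration of an algebra, the elements of positive weight are nilpotent. So every filtration of $F$ over $k$ has weights $\le0$. Since $F$ is a trivial bundle, \eqref{eq:weight} gives $\ell\le0$ for all of them. Over $k'$ we have $F\cong\cO[z]/(z^p)$, and the $z$-adic filtration has $\ell=(p-1)/2>0$. So the point is unstable, but its HN filtration is not defined over $k$. Hence $\ev_1$ is not a closed immersion.
\end{example}

\end{document}
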